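# Exact asymptotics and Yaglom limits for weakly subcritical multitype branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peigné and Pham proved that the survival probability of a weakly subcritical multitype branching process in an i.i.d. environment has order $\rho^nn^{-3/2}$. We find its exact asymptotics under much weaker hypotheses. We need no Furstenberg–Kesten condition, no second moment and no non-lattice condition, and the mean matrices may have zero rows or columns. We also show that the process has a Yaglom limit independent of the initial population if and only if the environment is non-arithmetic. Under our moment assumptions this answers a question of Bansaye, which was open even for one type.

## 1. Introduction

### 1.1 The model

Fix $p\ge1$. Vectors are rows, $\mathbf 1=(1,\dots,1)$, and $|\cdot|$ is the sum of the absolute values of the entries of a vector or matrix. A matrix is *positive* if all its entries are $>0$.

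Let $f=(f^1,\dots,f^p)$ be a random vector of generating functions of laws on $\mathbb N^p$. Given $f$, let $\xi_i$ have generating function $f^i$, and put $M(i,j)=\mathbb E_f\,\xi_i(j)$. Let $(f_n,M_n)_{n\ge1}$ be i.i.d. copies of $(f,M)$. In the branching process $(Z_n)$, the individuals of generation $n-1$ reproduce independently given the environment, those of type $i$ according to $f_n^i$. Put
$$G_n=M_1\cdots M_n,\qquad \lambda(s)=\lim_n\big(\mathbb E|G_n|^s\big)^{1/n}\quad(s>0).$$
The process is *weakly subcritical* if $\lambda$ has a strict minimum $\rho=\lambda(\theta)$ at some $\theta\in(0,1)$. It is *intermediately subcritical* if this happens at $\theta=1$.

### 1.2 Previous results

For $p=1$, the equivalence $\mathbb P(Z_n\neq0)\sim c\rho^nn^{-3/2}$ and the existence of a Yaglom limit are known in the weakly subcritical case; see Geiger, Kersting and Vatutin [7] and Afanasyev, Böinghoff, Kersting and Vatutin [1]. Bansaye [2, §3.4] asked whether this limit depends on the initial number of particles. Li, Zheng and Zhou [12] recently proved independence for a continuous-state model in Brownian environment, and record the discrete question as open.

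For $p\ge2$, the best results I know are the following.

* Vatutin and Dyakonova [15] found the asymptotics when all mean matrices have a common left eigenvector.
* Without that restriction, Peigné and Pham [13] proved
$$c\rho^nn^{-3/2}\le\mathbb P_{e_i}(Z_n\ne0)\le C\rho^nn^{-3/2}.$$
They assume the Furstenberg–Kesten condition $\max M(i,j)\le B\min M(i,j)$, irreducibility, a non-lattice condition, an expansion condition, second moments, and lower bounds on certain offspring probabilities.
* In the intermediate case, the order $\rho^nn^{-1/2}$ is known under the Furstenberg–Kesten condition [14]. An equivalent is known when there is a common eigenvector [6].

The obstacle named in [13] is the lack of an exact $n^{-3/2}$ conditioned local limit theorem for positive matrices. Grama, Quint and Xiao [8] proved such a theorem for invertible matrices. For positive matrices, Grama and Xiao [9] obtain a uniform upper bound at this scale. Our proof does not use any such theorem.

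### 1.3 New results

We assume throughout:

**(A1)** For some $m\ge1$, the matrix $G_m$ is positive with positive probability.

**(A2)** $\lambda$ has a strict local minimum $\rho=\lambda(\theta)$ at some $\theta\in(0,1]$, and $\mathbb E|M|^{s_0}<\infty$ for some $s_0>\theta$.

**(A3)** With $N(T)=\sum_i\mathbb E_f[|\xi_i|;|\xi_i|>T]$, we have $\mathbb E[N(T)^\theta]=O((\log T)^{-\beta_0})$ as $T\to\infty$, for some $\beta_0>2$.

By Jensen's inequality, (A3) holds if $\mathbb E[|\xi_i|\log^a(1+|\xi_i|)]<\infty$ for all $i$ and some $a>2/\theta$. The hypotheses of [13] imply ours: P3 gives (A1), P1 and weak subcriticality give (A2), and P7(c) gives (A3).

Write $\operatorname{sp}$ for the spectral radius. Let $\mathcal T$ be the set of $t\in\mathbb R$ for which there is $\omega_t\in\mathbb C$ with
$$\operatorname{sp}(G)^{it}=\omega_t^{\,n}\quad\text{for all $n\ge1$ and all positive }G\in\operatorname{supp}G_n .$$
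Such matrices exist for $n=2m$ and $n=2m+1$. Hence $\omega_t$ is unique, $\mathcal T$ is a group, and $t\mapsto\omega_t$ is a character. We shall see that $\mathcal T=\{0\}$ (the *non-arithmetic* case) or $\mathcal T=t_0\mathbb Z$ with $t_0>0$. For $p=1$, non-arithmetic means that the law of $\log M$ on $\{M>0\}$ is not carried by an arithmetic progression.

Let $\Delta=\{x\in\mathbb R_+^p:|x|=1\}$ and $\bar v=v/|v|$. For a function $\psi$ on $\Delta$, put
$$\psi^{(s)}(v)=|v|^s\psi(\bar v),\qquad\psi^{(s)}(0)=0,\qquad L_s\psi(x)=\mathbb E\,\psi^{(s)}(xM).$$
For $s=\theta+it$ with $t\in\mathcal T$, the operator $L_s$ has the simple eigenvalue $\rho\omega_t$ (Section 2). Let $r_s$ and $\nu_s$ be the eigenfunction and eigenmeasure, with $\nu_s(r_s)=1$. We extend $r_s$ to $\mathbb R_+^p$ by $s$-homogeneity and write $r=r_\theta$. A star denotes the same objects built from $M^{\mathsf T}$.

The *dual chain* on $[0,1]^p$ is $U_n=\mathbf 1-f_n(\mathbf 1-U_{n-1})$. For $t\in\mathcal T$ and $s=\theta+it$, define
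$$H_t(z)=\lim_n\frac{\mathbb E_z[r_s(Z_n)\log|Z_n|]}{(\rho\omega_t)^n},\qquad H_t^*(u)=-\lim_n\frac{\mathbb E_u[r_s^*(U_n)\log|U_n|]}{(\rho\omega_t)^n},$$
where the integrands are $0$ at the origin. Put also
$$\sigma^2=\frac{\lambda''(\theta)}\rho,\qquad \kappa_t=\iint\langle x,y\rangle^s\,\nu_s(dx)\,\nu_s^*(dy),\qquad c_t=\sqrt{\frac2\pi}\;\frac{\Gamma(1-s)}{s\,\sigma^3}\,\kappa_t .$$
We use $H_t$ and $c_t$ only when $\theta<1$.

**Theorem 1.** *Assume (A1)–(A3) with $\theta<1$. The quantities above are well defined, and $\sigma,c_0,H_0,H_0^*$ are strictly positive. For all $z\in\mathbb N^p\setminus\{0\}$ and $u\in[0,1]^p\setminus\{0\}$,*
$$\mathbb E_z\big[1-(\mathbf 1-u)^{Z_n}\big]=\frac{\rho^n}{n^{3/2}}\Big(\sum_{t\in\mathcal T}\omega_t^{\,n}\,c_t\,H_t(z)\,H_t^*(u)+o(1)\Big).\tag{1}$$
*The series converges absolutely, and the left side has exact order $\rho^nn^{-3/2}$. In particular, in the non-arithmetic case,*
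$$\mathbb P_z(Z_n\ne0)\sim c_0\,H_0^*(\mathbf 1)\,H_0(z)\,\frac{\rho^n}{n^{3/2}} .$$
*Moreover $H_0(z)\sim r(z)\log|z|$ as $|z|\to\infty$, and $H_0^*(u)\sim r^*(u)\log(1/|u|)$ as $u\to0$.*

**Theorem 2.** *Assume (A1)–(A3) with $\theta<1$.*

*(i) If $\mathcal T=\{0\}$, then $\mathbb P_z(Z_n\in\cdot\mid Z_n\neq0)$ converges to a probability $\Upsilon$ that does not depend on $z$. Its generating function at $\mathbf 1-u$ is $1-H_0^*(u)/H_0^*(\mathbf 1)$, and*
$$\Upsilon\{w:|w|>x\}\sim\frac{r^*(\mathbf 1)}{\Gamma(1-\theta)H_0^*(\mathbf 1)}\,\frac{\log x}{x^\theta}\qquad(x\to\infty).$$

*(ii) If $\mathcal T\ne\{0\}$, no probability is the limit of these conditional laws for every $z$. If moreover $\omega_t\equiv1$, then a limiting probability exists for each $z$, and it depends on $z$.*

For example, take one type and Poisson offspring with mean $4$, $1$ or $\frac14$, with probabilities $\frac16,\frac16,\frac23$. Then $\theta=\frac12$, $\mathcal T=(2\pi/\log4)\mathbb Z$ and $\omega_t\equiv1$. So the Yaglom limit depends on the initial number of particles.

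The method also gives an equivalent in the intermediate case. Here (A3) is not comparable with the moment condition of [14].

**Theorem 3.** *Assume (A1)–(A3) with $\theta=1$, and let $v$ be the right Perron vector of $\mathbb EM$. There is $c>0$ such that $\mathbb P_z(Z_n\ne0)\sim c\langle z,v\rangle\rho^nn^{-1/2}$ for all $z\neq0$.*

### 1.4 Method

Tilting $Z$ by $r$ and $U$ by $r^*$ gives two sub-Markov chains. The nonlinearity of branching supplies the killing, so we never impose a barrier on the matrix product. A sine transform gives a Rayleigh limit for each chain, and Parseval's identity joins the two.

Several ingredients are borrowed. The transfer operators and the change of measure go back to Kesten and Le Page (see [4]). The contraction coefficient is that of Birkhoff and Hennion [11]. Reversed iteration of generating functions is used in [7]. Constructing a harmonic function as a limit, and joining a forward piece to a backward piece, follow Denisov and Wachtel [5]. Band-limited test functions are the classical device of Stone and Breiman.

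## 2. Transfer operators

Choose $\gamma\in(0,\theta)$ with $\beta:=\beta_0\gamma/\theta>2$. Fix an open vertical strip $\mathcal S$ around $\Re s=\theta$, so thin that on it
$$\gamma<\Re s<s_0,\qquad \frac{\theta(\Re s-\gamma)}{\theta-\gamma}<s_0,\qquad\text{and }\ \Re s<1\ \text{ if }\theta<1 .$$
Constants $C,c>0$ and $q\in(0,1)$ may change from line to line. They are locally uniform in $s$.

Let $\mathcal B$ be the space of complex $\gamma$-Hölder functions on $\Delta$, with seminorm $[\psi]$ and norm $\|\psi\|=\|\psi\|_\infty+[\psi]$. For $v,w\in\mathbb R_+^p$ with $|v|\ge|w|$,
$$|\psi^{(s)}(v)-\psi^{(s)}(w)|\le C\|\psi\|_\infty|v|^{\Re s-\gamma}|v-w|^\gamma+[\psi]\,|w|^{\Re s}|\bar v-\bar w|^\gamma ,\tag{2}$$
where the last term is absent if $w=0$. Since $|\bar v-\bar w|\le2|v-w|/|v|$, this gives
$$|\psi^{(s)}(v)-\psi^{(s)}(w)|\le C\|\psi\|\,|v-w|^\gamma(|v|+|w|)^{\Re s-\gamma}.\tag{3}$$
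As $L_s^n\psi(x)=\mathbb E\psi^{(s)}(xG_n)$, we get $\|L_s^n\|\le C\,\mathbb E|G_n|^{\Re s}$. Each map $s\mapsto L_s\psi(x)$ is holomorphic, so Cauchy's formula shows that $s\mapsto L_s$ is holomorphic in operator norm on $\mathcal S$. The one-dimensional case of (3) shows that the functions $\langle\cdot,y\rangle^s$, $y\in\Delta$, are bounded in $\mathcal B$.

### 2.1 Growth and change of measure

By (A1) there is $\delta>0$ such that, with probability at least $\delta$, all entries of $G_m$ lie in $[\delta,1/\delta]$. Call such matrices *good*. For good $A,A'$, nonnegative $G,G'$ and $x,y\in\Delta$,
$$|GAG'|\ge\delta|G||G'|,\qquad\langle xAGA',y\rangle\ge\delta^2|G|.$$
For real $s\in\mathcal S$, the sequence $u_n=\mathbb E|G_n|^s$ therefore satisfies $u_{n+k}\le u_nu_k$ and $u_{n+m+k}\ge\delta^{1+s}u_nu_k$. Iterating gives $\lambda(s)^n\le u_n\le\delta^{-1-s}\lambda(s)^{n+m}$. Hence $\lambda(s)>0$ and
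$$\mathbb E\langle xG_n,y\rangle^s\asymp\mathbb E|G_n|^s\asymp\lambda(s)^n\qquad(x,y\in\Delta,\ n\ge2m).\tag{4}$$

The functions $\rho^{-n}L_\theta^n1$ are thus bounded in $\mathcal B$, and bounded below by a positive constant for $n\ge 2m$. A uniform limit point of their Cesàro means is a strictly positive $r\in\mathcal B$ with $L_\theta r=\rho r$. Its homogeneous extension is **concave and nondecreasing**, because each map $v\mapsto\mathbb E|vG_n|^\theta$ is.

For $x\in\Delta$, let $\mathbb Q_x$ have density $\rho^{-n}r(xG_n)/r(x)$ on the $\sigma$-field of $f_1,\dots,f_n$. Under $\mathbb Q_x$ we have $xG_n\ne0$, and we put $S_n=\log|xG_n|$.

**Lemma 4.** *For $\Re s=\theta$, we have $\|L_s^n\psi\|\le C\rho^n(q^n\|\psi\|+\|\psi\|_\infty)$.*

*Proof.* For a nonnegative matrix $G$, write $G^\pm_{ik,jl}=G_{ij}G_{kl}\pm G_{il}G_{kj}$. Let $\mathsf c(G)\in[0,1]$ be the least constant such that $|G^-_{ik,jl}|\le\mathsf c(G)G^+_{ik,jl}$ for all indices. The identities
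$$(GA)^\pm_{ik,jl}=\tfrac12\sum_{a,b}G^\pm_{ik,ab}A^\pm_{ab,jl}$$
show that $\mathsf c$ is submultiplicative. It is bounded away from $1$ on good matrices. Under $\mathbb Q_x$, given the past, the product of the next $m$ matrices is good with probability bounded below. Hence $\mathbb Q_x[\mathsf c(G_n)^\gamma]\le Cq^n$. Since $|G|^\theta\le C\sum_ir(e_iG)$,
$$\mathbb E[\mathsf c(G_n)^\gamma|G_n|^\theta]\le Cq^n\rho^n.\tag{5}$$

Let $x,y\in\Delta$, and suppose that $v=xG$ and $w=yG$ are nonzero. Then $v_jw_l-v_lw_j=\sum_{i,k}x_i(y_k-x_k)G^-_{ik,jl}$, so
$$|\bar v-\bar w|\le\frac{\sum_{j,l}|v_jw_l-v_lw_j|}{|v||w|}\le\frac{2\,\mathsf c(G)\,|G|\,|x-y|}{|w|}.$$
The last term of (2) is therefore at most $2[\psi]\mathsf c(G)^\gamma|G|^\theta|x-y|^\gamma$. Take expectations and use (4) and (5). ∎

The unit ball of $\mathcal B$ is compact for $\|\cdot\|_\infty$. In this situation Hennion's theorem [10] states that the inequality of Lemma 4 bounds the essential spectral radius of $L_s/\rho$ by $q$. This operator is also power bounded. Its spectrum therefore consists of finitely many semisimple eigenvalues of modulus $1$, possibly none, and a part lying in a smaller disc.

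### 2.2 The peripheral spectrum

Fix a positive $A\in\operatorname{supp}G_m$. Let $x_0\in\Delta$ and $y_0$ be its left and right Perron vectors, with $\langle x_0,y_0\rangle=1$. Normalise $r(x_0)=1$.

**Proposition 5.**

*(a) $L_{\theta+it}$ has spectral radius $\rho$ if $t\in\mathcal T$, and smaller spectral radius otherwise.*

*(b) Let $t\in\mathcal T$. For $s$ near $\theta+it$ there are an eigenvalue $\lambda(s)$, an eigenfunction $r_s$ and an eigenfunctional $\nu_s$, holomorphic in $s$, with $r_s(x_0)=\nu_s(r_s)=1$ and*
$$\|L_s^n\psi-\lambda(s)^n\nu_s(\psi)r_s\|\le Cq^n\rho^n\|\psi\|.\tag{6}$$
*For real $s$, this $\lambda(s)$ is the one defined earlier. For $s$ near $\theta$, $\lambda(s+it)=\omega_t\lambda(s)$. Also $|r_{\theta+it}|\le r$, and the $\nu_{\theta+it}$ are complex measures of uniformly bounded total variation, with $\nu_\theta\ge0$.*

*(c) We have $\sigma^2>0$, and under $\mathbb Q_x$ the law of $S_n/\sqrt n$ tends to $N(0,\sigma^2)$ uniformly in $x$. The group $\mathcal T$ is discrete. For $t$ in any bounded subset of $\mathbb R$,*
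$$\|L_{\theta+it}^n\|\le C\rho^n\exp\big(-cn\operatorname{dist}(t,\mathcal T)^2\big).\tag{7}$$

*(d) The $\kappa_t$ are bounded and nonzero, and $\kappa_0>0$.*

*Proof.* (a), (b). Suppose $L_{\theta+it}\psi=\rho\omega\psi$ with $|\omega|=1$, and scale $g=\psi/r$ so that $\|g\|_\infty=1$. Then
$$\mathbb Q_x\big[e^{itS_n}g(\overline{xG_n})\big]=\omega^ng(x).$$
If $|g(x)|=1$, the integrand is a.s. constant. By continuity, $|xG|^{it}g(\overline{xG})=\omega^ng(x)$ for every positive $G\in\operatorname{supp}G_n$. So the closed set $\{|g|=1\}$ is invariant under $G$, and it contains the left Perron vector of $G$. Evaluating at that vector gives $\operatorname{sp}(G)^{it}=\omega^n$.

Thus $t\in\mathcal T$, $\omega=\omega_t$, and $|g|$ is maximal at $x_0$. In particular no eigenfunction vanishes at $x_0$, so the eigenspace has dimension one.

Conversely, let $t\in\mathcal T$ and $0\neq G\in\operatorname{supp}G_n$. The matrices $A^kGA^k$ are positive, and
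$$\operatorname{sp}(A^kGA^k)/\operatorname{sp}(A)^{2k}\to\langle x_0G,y_0\rangle\qquad(k\to\infty).$$
Hence $\langle x_0G,y_0\rangle^{it}=\omega_t^n$. The function $P_n(s)=\mathbb E\langle x_0G_n,y_0\rangle^s=L_s^n(\langle\cdot,y_0\rangle^s)(x_0)$ therefore satisfies
$$P_n(s+it)=\omega_t^nP_n(s),\qquad |P_n(\theta+it)|\asymp\rho^n.\tag{8}$$
This proves (a), and shows that $\rho\omega_t$ is a simple dominant eigenvalue. Analytic perturbation of an isolated simple eigenvalue gives (6).

By (8), $\nu_s(\langle\cdot,y_0\rangle^s)$ is nonzero at $s=\theta+it$, and hence nearby. So the eigenvalue equals $\lim_n P_{n+1}(s)/P_n(s)$. Both claims about $\lambda$ now follow from (4) and (8).

The bound $|r_{\theta+it}|\le r$ holds because $|g|$ is maximal at $x_0$. Letting $n\to\infty$ in $\rho^{-n}|L^n_{\theta+it}\psi(x_0)|\le \rho^{-n}L_\theta^n|\psi|(x_0)$ gives
$$|\nu_{\theta+it}(\psi)|\le\nu_\theta(|\psi|)\le C\|\psi\|_\infty,$$
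which proves the claims about the measures.

(c) By (A2), $\log(\lambda(\theta+\zeta)/\rho)=a\zeta^k+O(\zeta^{k+1})$ with $a>0$ and $k\ge2$. We have $\mathbb Q_x[e^{i\tau S_n}]=L^n_{\theta+i\tau}r(x)/(\rho^nr(x))$. By (6), the characteristic function of $S_n/n^{1/k}$ at $\alpha$ tends to $\exp(a(i\alpha)^k)$, uniformly in $x$.

By Lévy's theorem this limit is a characteristic function. A characteristic function equal to $1+o(\alpha^2)$ at $0$ is constant. So $k=2$, $\sigma^2=2a>0$, and the central limit theorem holds.

It follows that $|\lambda(\theta+it+i\tau)|\le\rho e^{-c\tau^2}$ for $t\in\mathcal T$ and small real $\tau$. Thus $\mathcal T$ is discrete and (7) holds near $\mathcal T$. Away from $\mathcal T$, (7) follows from (a) and compactness.

(d) The matrix $G_n^*=M_1^{\mathsf T}\cdots M_n^{\mathsf T}$ has the law of $G_n^{\mathsf T}$. So (a)–(c) apply to the starred objects, with the same $\lambda,\sigma,\mathcal T,\omega_t$. Boundedness of $\kappa_t$ and $\kappa_0\ge0$ follow from (b). Take $G_n^*$ independent of $G_n$ and $s=\theta+it$. Two applications of (6) give
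$$P_{2n}(s)=\mathbb E\langle x_0G_n,y_0G_n^*\rangle^s=\lambda(s)^{2n}\big(r_s^*(y_0)\kappa_t+o(1)\big).$$
By (8), $\kappa_t\ne0$. ∎

## 3. Two killed chains

We treat two cases together.

* $Y=Z$ and $\varepsilon=1$. In this case we require $\theta<1$.
* $Y=U$ and $\varepsilon=-1$. In this case $M,G_n,L_s,r_s,\nu_s,\mathbb Q_x,H_t$ denote the transposed (starred) objects throughout the section.

Both chains are absorbed at $0$. Define the *height* of a nonzero state by
$$V(y)=\varepsilon\log|y|+1+\log p\ \ge1 .$$
Put $D(z,u)=1-\prod_i(1-u_i)^{z_i}$. The Bonferroni inequalities give
$$0\le\langle z,u\rangle-D(z,u)\le\min\big(\langle z,u\rangle,\langle z,u\rangle^2\big).\tag{9}$$
We have $U_1(i)=\mathbb E_fD(\xi_i,U_0)$. So if $U_0=y$, then $U_n\le yG_n$, and these two vectors have the same zero coordinates. If $Z_0=y$, then $\mathbb E_fZ_n=yG_n$, where $\mathbb E_f$ conditions on the whole environment.

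**Lemma 6.** *For $s\in\mathcal S$, $\psi\in\mathcal B$ and $y\neq0$,*
$$\big|\mathbb E_y\psi^{(s)}(Y_1)-(L_s\psi)^{(s)}(y)\big|\le C\|\psi\|\,|y|^{\Re s}\,V(y)^{-\beta}.$$

*Proof.* Let $T=e^{V(y)/2}$ and $\Xi=N(T)+e^{-V(y)/4}(1+|M|)$.

For $Z$, separate the offspring vectors with $|\xi|>T$ from the others, and bound the variance of the sum of the others. This gives
$$\mathbb E_f|Z_1-yM|\le2|y|N(T)+p\sqrt{|y|T|M|}.$$
For $U$, (9) gives $|U_1-yM|\le|y|N(T)+|y|^2T|M|$. In both cases $\mathbb E_f|Y_1-yM|\le C|y|\Xi$ and $\mathbb E_f|Y_1|\le|y||M|$.

Now apply (3). For $Z$, also apply the conditional Jensen inequality to the concave function $(a,b)\mapsto a^\gamma b^{\Re s-\gamma}$. The quantity to be bounded is then at most
$$C\|\psi\||y|^{\Re s}\,\mathbb E[\Xi^\gamma|M|^{\Re s-\gamma}].$$
By Hölder's inequality and the choice of $\mathcal S$, this expectation is at most $C(\mathbb E\,\Xi^\theta)^{\gamma/\theta}$. By (A3), that is at most $CV(y)^{-\beta}$. ∎

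### 3.1 Killing

On nonzero states define
$$K\phi(y)=\frac{\mathbb E_y[r(Y_1)\phi(Y_1);Y_1\ne0]}{\rho\,r(y)},\qquad a_n=K^n1,\qquad b_n=K^n(V^{-\beta}).$$
Concavity of $r$ (for $Z$) or monotonicity of $r$ (for $U$) gives $\mathbb E_f\,r(Y_n)\le r(yG_n)$. Thus $K1\le1$, and $a_n$ is nonincreasing in $n$.

**Lemma 7.** *There is $\delta>0$ such that $a_n(y)\le\frac23$ whenever $V(y)\le\delta\sqrt n$.*

*Proof.* Let $w=yG_n$. For $Z$, integrality gives $r(Z_n)\le C|Z_n|$, so $\mathbb E_f\,r(Z_n)\le C|w|$. For $U$, we have $r(U_n)\le C$. In either case there is a constant $B_0>0$ such that $\mathbb E_f\,r(Y_n)\le r(w)/10$ whenever $w\ne0$ and $\varepsilon\log|w|\le-B_0$. If $1\le V(y)\le\delta\sqrt n$, it follows that
$$a_n(y)\le1-\tfrac9{10}\,\mathbb Q_{\bar y}\big(\varepsilon S_n\le-(B_0+1)\delta\sqrt n\big).$$
Here $n\ge\delta^{-2}$. By Proposition 5(c), the right side tends uniformly to $11/20$ as $\delta\to0$. ∎

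For $x\ge1$ let $l=\lceil x^2/\delta^2\rceil$. Lemma 7 gives $1_{\{V\le x\}}\le3(1-a_l)$, so $K^k1_{\{V\le x\}}\le3(a_k-a_{k+l})$. Telescoping, for $0\le n<n'\le\infty$,
$$\sum_{n\le k<n'}K^k1_{\{V\le x\}}\le3\sum_{n\le k<\min(n',\,n+l)}a_k\le Cx^2a_n.\tag{10}$$
Since $\beta>2$, a dyadic decomposition of $V$ gives
$$\sum_{k\ge n}b_k\le Ca_n.\tag{11}$$

### 3.2 Harmonic functions

Fix $t\in\mathcal T$, and put $s=\theta+it$ and $\tilde K=\omega_t^{-1}K$. For small complex $\zeta$, define
$$g_\zeta(y)=|y|^{it}\,\frac{r_{s+\varepsilon\zeta}(\bar y)}{r(\bar y)},\qquad\phi_\zeta=e^{\zeta V}g_\zeta=(ep)^\zeta\,\frac{r_{s+\varepsilon\zeta}}{r},\qquad g=g_0 .$$
The functions $g_\zeta$ are uniformly bounded and holomorphic in $\zeta$. Also $|g|\le1$, and $g=1$ if $t=0$. By Lemma 6 and Proposition 5(b),
$$\tilde K\phi_\zeta=\ell(\zeta)\phi_\zeta+e^{\zeta V}R_\zeta,\qquad|R_\zeta|\le CV^{-\beta},\tag{12}$$
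where $\ell(\zeta)=\lambda(\theta+\varepsilon\zeta)/\rho=1+\sigma^2\zeta^2/2+O(\zeta^3)$.

For all real $a\in\mathcal S$ we have $\mathbb E_y|Y_n|^a\le\mathbb E|yG_n|^a<\infty$. Therefore $K^nV<\infty$, we may differentiate (12) under the expectation, and $R_\zeta$ is holomorphic. By Cauchy's estimate, $|\partial_\zeta R_\zeta|\le CV^{-\beta}$ near $0$. The derivative $\dot\phi=\partial_\zeta\phi_\zeta|_{\zeta=0}$ thus satisfies
$$\dot\phi=gV+O(1),\qquad\tilde K\dot\phi=\dot\phi+d,\qquad|d|\le CV^{1-\beta},\tag{13}$$
where $d=\partial_\zeta(e^{\zeta V}R_\zeta)|_{\zeta=0}$.

**Lemma 8.** *We have $a_n\le CV/\sqrt n$ for $n\geq 1$. The function $J=\sum_{k\ge0}K^k(V^{1-\beta})$ is finite, and $J=o(V)$ as $V\to\infty$.*

*Proof.* Fix $y$ and $n\ge1$. Put
$$B=\max_{0\le k\le n}K^kV(y)\ge1,\qquad J_n=\sum_{k<n}K^k(V^{1-\beta})(y).$$
By (13) with $t=0$,
$$B\le V(y)+C+CJ_n.\tag{14}$$
For $2\le k\le n$ and $j=\lceil k/2\rceil$, Lemma 7 and Markov's inequality give, at the point $y$,
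$$a_k=K^ja_{k-j}\le\tfrac23a_j+K^j1_{\{V>\delta\sqrt{k-j}\}}\le\tfrac23a_j+CB/\sqrt k .$$
Since $\frac23\sqrt2<1$, induction gives $a_k(y)\le CB/\sqrt k$ for $1\le k\le n$.

Inserting this in (10) yields $\sum_{k<n}K^k1_{\{V\le x\}}(y)\le C\min(x^2,Bx)$. As $\beta>2$, for each $\eta>0$ there is $C_\eta$, independent of $y$ and $n$, such that
$$J_n\le C\sum_{j\ge0}2^{j(1-\beta)}\min(4^j,2^jB)\le C_\eta+\eta B .$$
Taking $\eta$ small in (14) gives $B\le CV(y)$. This proves the bound on $a_n$. It also gives $J\le C_\eta+C\eta V$ for every $\eta>0$. ∎

By (13) and Lemma 8, the function
$$h_t:=\dot\phi+\sum_{k\ge0}\tilde K^kd=\lim_n\tilde K^n(gV)$$
is well defined, and
$$\tilde Kh_t=h_t,\qquad|h_t|\le h_0,\qquad h_t=gV+o(V)\quad(V\to\infty).\tag{15}$$
Since $a_n\to0$, the limit defining $H_t$ in §1.3 exists and equals $rh_t$.

We claim that $h_0>0$ everywhere. It is nonnegative, $K$-harmonic, and positive where $V$ is large. So it suffices to show that arbitrarily large heights can be reached from any $y\neq0$.

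Fix $x>0$. By the central limit theorem under $\mathbb Q_{\bar y}$, for large $n$ the vector $w=yG_n$ is nonzero and satisfies $\varepsilon\log|w|>x$ with positive probability. On that event, in the case of $Z$, we have $|Z_n|\ge|w|$ with positive conditional probability. In the case of $U$, we have $0<|U_n|\le|w|$. This proves the claim.

### 3.3 The Rayleigh limit

From now on $y$ is fixed. The quantities $a_n$, $b_n$, $K^n(\cdot)$ and $h_t$ are evaluated at $y$, and constants may depend on $y$. Put
$$c_*=\frac{\sqrt{2/\pi}}\sigma,\qquad\chi(\alpha)=\int_0^\infty e^{i\alpha x}xe^{-x^2/2}\,dx .$$

**Proposition 9.** *For $t\in\mathcal T$ and every bounded continuous $F$ on $[0,\infty)$,*
$$\sqrt n\,\tilde K^n\Big[g\,F\Big(\frac V{\sigma\sqrt n}\Big)\Big]\longrightarrow c_*h_t\int_0^\infty F(x)\,xe^{-x^2/2}\,dx .$$
*In particular $b_n=o(n^{-1/2})$.*

*Proof.* For small real $\tau\ne0$, put $w_\tau=(\phi_{i\tau}-\phi_{-i\tau})/(2i\tau)$. Uniformly on the state space, $w_\tau=g\sin(\tau V)/\tau+O(1)$. The functions $\phi_{\pm i\tau}$ are bounded, and $\ell(\pm i\tau)=e^{-\sigma^2\tau^2/2}+O(\tau^3)$. So (12) gives, again uniformly,
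$$\tilde Kw_\tau=e^{-\sigma^2\tau^2/2}w_\tau+d_\tau+O(\tau^2),\qquad d_\tau=\frac{e^{i\tau V}R_{i\tau}-e^{-i\tau V}R_{-i\tau}}{2i\tau}.$$
Here $|d_\tau|\le CV^{1-\beta}$. As $\tau\to0$, we have $w_\tau\to\dot\phi$ and $d_\tau\to d$ pointwise.

Take $\tau=\alpha/(\sigma\sqrt n)$ with $\alpha\neq0$, and iterate:
$$\tilde K^nw_\tau=e^{-\alpha^2/2}w_\tau(y)+\sum_{k<n}e^{-\alpha^2(n-1-k)/(2n)}\tilde K^kd_\tau+O\Big(\frac1n\sum_{k<n}a_k\Big).$$
By Lemma 8 and dominated convergence, the right side tends to $e^{-\alpha^2/2}h_t$. Hence the complex measures $\mathfrak m_n(F)=\tilde K^n[gV\,F(V/(\sigma\sqrt n))]$ satisfy
$$\int\frac{\sin\alpha x}{\alpha x}\,\mathfrak m_n(dx)\to h_te^{-\alpha^2/2}.$$
This also holds at $\alpha=0$, by the definition of $h_t$.

The left side is the Fourier transform of the rotation-invariant measure on $\mathbb R^3$ whose radial part is $\mathfrak m_n$. For $t=0$ these measures are positive, and Lévy's theorem gives the weak convergence
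$$\mathfrak m_n\to h_t\sqrt{2/\pi}\;x^2e^{-x^2/2}\,dx .$$
For general $t$, the total variation measures are dominated by those for $t=0$, so they are bounded and tight. Uniqueness of Fourier transforms gives the same conclusion. Testing against $F(x)/(\sigma x)$ proves the proposition when $F$ vanishes near $0$.

To rule out mass at $0$, it suffices to show that $\limsup\sqrt n\,a_n\le c_*h_0$; the case of general $t$ then follows by domination. Let $0<\eta<\frac12$. By monotonicity, $a_n$ is at most the average, over $(1-\eta)n\le k\le n$, of
$$a_k\le K^k1_{\{V>\eta\sqrt k\}}+K^k1_{\{V\le\eta\sqrt n\}} .$$
The first term is at most $(c_*h_0+o(1))/\sqrt k$, by the case already proved. By (10) and Lemma 8, the average of the second is at most $C\eta/\sqrt n$. So
$$\limsup\sqrt n\,a_n\le c_*h_0(1-\eta)^{-1/2}+C\eta.$$
Let $\eta\to0$. The statement about $b_n$ follows because the limit law has no atom at $0$. ∎

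For $\Re s=\theta$ put $\mathcal M_n(s,\psi)=\rho^{-n}\mathbb E_y\psi^{(s)}(Y_n)$. By Lemma 8,
$$|\mathcal M_n(s,\psi)|\le Ca_n\|\psi\|_\infty\le Cn^{-1/2}\|\psi\|_\infty .\tag{16}$$
Let $I_n=[n/3,2n/3]\cap\mathbb Z$, where $n\ge4$.

**Proposition 10.** *(a) Let $t\in\mathcal T$. Uniformly for $\|\psi\|\le1$ and $\alpha$ in bounded sets,*
$$\sqrt n\,\mathcal M_n\big(\theta+it+i\alpha/\sqrt n,\psi\big)=c_*\,\omega_t^n\,H_t(y)\,\nu_{\theta+it}(\psi)\,\chi(\varepsilon\sigma\alpha)+o(1).$$
*(b) For $t$ in any bounded subset of $\mathbb R$,*
$$\frac1{|I_n|}\sum_{k\in I_n}\ \sup_{\|\psi\|\le1}|\mathcal M_k(\theta+it,\psi)|\le\frac{Cn^{-1/2}}{1+n\operatorname{dist}(t,\mathcal T)^2}.$$

*Proof.* Write $\hat L=L_s/\rho$. Lemma 6 gives $|\mathcal M_{j+1}(s,\psi)-\mathcal M_j(s,\hat L\psi)|\le Cb_j\|\psi\|$. Telescoping, for $0\le l<k$,
$$|\mathcal M_k(s,\psi)|\le Ca_l\|\hat L^{k-l}\psi\|+C\sum_{j=l}^{k-1}b_j\|\hat L^{k-1-j}\psi\| .\tag{17}$$

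(a) Let $s=\theta+it+i\alpha/\sqrt n$, and write $\psi=\nu_s(\psi)r_s+\psi'$. By (6), $\|\hat L^j\psi'\|\le Cq^j$. Then (17) with $l=0$, together with $b_j=o(j^{-1/2})$, gives $\mathcal M_n(s,\psi')=o(n^{-1/2})$.

With $\zeta=i\varepsilon\alpha/\sqrt n$, we have
$$\mathcal M_n(s,r_s)=(ep)^{-\zeta}r(y)K^n\phi_\zeta,\qquad \phi_\zeta=ge^{\zeta V}+O(n^{-1/2}).$$
Apply Proposition 9 and the continuity of $\nu_s$. The convergence is locally uniform in $\alpha$ by tightness.

(b) Take $l=\lfloor n/4\rfloor$ in (17), write $\tau=\operatorname{dist}(t,\mathcal T)$, and use (7). The first term is at most $Cn^{-1/2}e^{-cn\tau^2}$. By (11), the average of the second over $k\in I_n$ is at most
$$\frac Cn\sum_{j\ge l}b_j\sum_{0\le i<n}e^{-ci\tau^2}\le\frac{Cn^{-1/2}}{1+n\tau^2}.\qquad∎$$

## 4. Proof of Theorem 1

The assertions about $\sigma,c_0,H_t,H_t^*$ follow from Proposition 5 and §3.2. We now restore the stars.

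Fix $z$ and $u$. Run $Z$ from $z$ and $U$ from $u$, in independent environments. The branching property gives $\mathbb E_zD(Z_1,u)=\mathbb E_uD(z,U_1)$ for all $z,u$. Iterating,
$$\mathbb E_zD(Z_n,u)=\mathbb E\,D(Z_k,U_{n-k})\qquad(0\le k\le n).\tag{18}$$

**Step 1: reduction to a scalar product.** For all $z',u'$, with $w=\langle z',u'\rangle$,
$$0\le D(z',u')-(1-e^{-w})\le2|u'|\min(1,w)\le2|z'|^\theta|u'|^{1+\theta}.\tag{19}$$
The lower bound follows from $1-x\le e^{-x}$. If $|u'|>\frac12$, the middle inequality follows from $D\le\min(1,w)$. If $|u'|\le\frac12$, then $1-u_i'\ge e^{-u_i'(1+|u'|)}$, so the difference is at most $|u'|we^{-w}$.

Put $W_k=\langle Z_k,U_{n-k}\rangle$, and define a finite positive measure on $\mathbb R$ by
$$\mu_n(F)=\frac{n^{3/2}}{\rho^n|I_n|}\sum_{k\in I_n}\mathbb E\big[W_k^\theta F(\log W_k);W_k>0\big].$$
Let $F_0(x)=e^{-\theta x}(1-e^{-e^x})$. Average (18) over $k\in I_n$, and use (19), the bound $|u'|\le CV(u')^{-\beta}$, Lemma 8 and (11). This gives
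$$\Big|\frac{n^{3/2}}{\rho^n}\mathbb E_zD(Z_n,u)-\mu_n(F_0)\Big|\le C\sqrt n\sum_{k\in I_n}a_k\,b^*_{n-k}\le\frac C{\sqrt n}.\tag{20}$$

**Step 2: the Fourier transform of $\mu_n$.** Let
$$\hat\mu_n(t)=\int e^{itx}\mu_n(dx)=\frac{n^{3/2}}{\rho^n|I_n|}\sum_{k\in I_n}\mathbb E\,W_k^{\theta+it}.$$
Condition on $U_{n-k}$. Apply Proposition 10(b) to $Z$ with $\psi=\langle\cdot,\bar U_{n-k}\rangle^{\theta+it}$, and apply (16) to $U$. For $t$ in bounded sets, we get
$$|\hat\mu_n(t)|\le\frac{C\sqrt n}{1+n\operatorname{dist}(t,\mathcal T)^2}.\tag{21}$$

Now let $t\in\mathcal T$, $s=\theta+it+i\alpha/\sqrt n$ and $v=k/n$. Apply Proposition 10(a) to $Z$, conditionally on $U$. Then apply it to $U$ with the function $y\mapsto\int\langle x,y\rangle^s\nu_{\theta+it}(dx)$, which is bounded in $\mathcal B$. The error from the first application is controlled by (16). Uniformly in $k\in I_n$, we obtain
$$\frac{n\,\mathbb E W_k^s}{(\rho\omega_t)^n}=c_*^2\,\kappa_tH_t(z)H_t^*(u)\,Q(v,\alpha)+o(1),\tag{22}$$
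where
$$Q(v,\alpha)=\frac{\chi(\sigma\alpha\sqrt v)\,\chi(-\sigma\alpha\sqrt{1-v})}{\sqrt{v(1-v)}}.$$
Parseval's identity for two Rayleigh densities gives
$$\frac1{2\pi}\int Q(v,\alpha)\,d\alpha=\int_0^\infty\frac{x^2e^{-x^2/(2\sigma^2v(1-v))}}{\sigma^4(v(1-v))^{3/2}}\,dx=\frac{\sqrt{\pi/2}}\sigma ,\tag{23}$$
which does not depend on $v$.

**Step 3: band-limited functions.** Let $F$ be continuous and integrable, and suppose that $\hat F(t)=\int e^{-itx}F(x)\,dx$ has compact support. Then $\mu_n(F)=\frac1{2\pi}\int\hat F\hat\mu_n$.

Split the support of $\hat F$ into finitely many pieces according to the nearest point $t\in\mathcal T$. In each piece, substitute $t+\alpha/\sqrt n$ for the variable of integration. By (21), the resulting integrand is dominated by $C/(1+\alpha^2)$. The average of $Q(k/n,\alpha)$ over $I_n$ tends to $3\int_{1/3}^{2/3}Q(v,\alpha)\,dv$. Hence (22), dominated convergence, Fubini's theorem (note that $\chi\in L^2$) and (23) give
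$$\mu_n(F)=\frac{\sqrt{2/\pi}}{\sigma^3}\sum_{t\in\mathcal T}\hat F(t)\,\omega_t^n\,\kappa_tH_t(z)H_t^*(u)+o(1).\tag{24}$$

**Step 4: passage to $F_0$.** Let $\Phi_T\ge0$ be the Fejér kernel, with $\hat\Phi_T(t)=(1-|t|/T)_+$. By (21),
$$\mu_n(\Phi_1(\cdot-x))\le\int_{-1}^1|\hat\mu_n|\le C$$
uniformly in $n$ and $x$. Hence $\mu_n([x,x+1])\le C$, and for every Borel function $F$,
$$\mu_n(|F|)\le C\|F\|_W,\qquad\|F\|_W:=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|F| .\tag{25}$$

The function $F_0$ is continuous and decays exponentially at $\pm\infty$, since $0<\theta<1$. So $\|F_0(\cdot-x)-F_0\|_W$ is bounded and tends to $0$ as $x\to0$. It follows that $\|F_0*\Phi_T-F_0\|_W\to0$ as $T\to\infty$.

With $s=\theta+it$,
$$\hat F_0(t)=\int_0^\infty(1-e^{-w})w^{-s-1}\,dw=\frac{\Gamma(1-s)}s .$$
This decays exponentially in $|t|$. The products $\kappa_tH_t(z)H_t^*(u)$ are bounded in $t$, by Proposition 5(d) and (15). So the series in (1) converges absolutely. Apply (24) to $F_0*\Phi_T$ and let $T\to\infty$, using (25). This proves (24) for $F_0$, and (20) then gives (1).

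**Step 5: the lower bound.** Choose $T>0$ with $[-T,T]\cap\mathcal T=\{0\}$. By (24), $\mu_n(\Phi_T)$ has a strictly positive limit. Since $\|\Phi_T\|_W<\infty$, (25) shows that $\liminf_n\mu_n([-L,L])>0$ for large $L$. As $F_0$ is continuous and strictly positive, $\liminf_n\mu_n(F_0)>0$. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Since $D(z,\mathbf 1)=1_{\{z\ne0\}}$,
$$\mathbb E_z\big[(\mathbf 1-u)^{Z_n}\mid Z_n\ne0\big]=1-\frac{\mathbb E_zD(Z_n,u)}{\mathbb E_zD(Z_n,\mathbf 1)}.\tag{26}$$
Put $\Psi(z,u)=\sum_{t\in\mathcal T}c_tH_t(z)H_t^*(u)$.

Suppose first that $\omega_t\equiv1$, which includes the case $\mathcal T=\{0\}$. By Theorem 1, $\Psi(z,\mathbf 1)>0$, and (26) converges to $1-\Psi(z,u)/\Psi(z,\mathbf 1)$. By (15), $|\Psi(z,u)|\le CH_0(z)H_0^*(u)\to0$ as $u\to0$. By the continuity theorem for generating functions, the conditional laws converge to a probability.

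If $\mathcal T=\{0\}$, the limit of (26) is $1-H_0^*(u)/H_0^*(\mathbf 1)$, which does not involve $z$. Taking $u=(1-e^{-a})\mathbf 1$ gives
$$\sum_w\Upsilon(w)(1-e^{-a|w|})\sim\frac{r^*(\mathbf 1)}{H_0^*(\mathbf 1)}\,a^\theta\log\frac1a\qquad(a\downarrow0).$$
For $X\ge0$, $0<\theta<1$ and $L$ slowly varying, Karamata's Tauberian theorem [3, Cor. 8.1.7] states that $1-\mathbb Ee^{-aX}\sim a^\theta L(1/a)$ is equivalent to $\mathbb P(X>x)\sim x^{-\theta}L(x)/\Gamma(1-\theta)$. This proves (i).

Now let $\mathcal T=t_0\mathbb Z$ with $t_0>0$. Suppose that the conditional laws converge to the same probability $\Upsilon$ for every $z$, and put $\upsilon(u)=\sum_w\Upsilon(w)D(w,u)$. Let $n\to\infty$ along a sequence on which $\omega_{t_0}^n\to1$. Then (1) and (26) give
$$\sum_{t\in\mathcal T}c_t\,\frac{H_t(z)}{H_0(z)}\,\big(H_t^*(u)-\upsilon(u)H_t^*(\mathbf 1)\big)=0\qquad\text{for all }z,u .$$
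Fix $a\in\mathbb R$, and take $z=\lfloor e^{a+2\pi j/t_0}x_0\rfloor$ with integer $j\to\infty$. By (15), the ratio $H_t(z)/H_0(z)$ has modulus at most $1$ and tends to $e^{ita}$. So the absolutely convergent Fourier series
$$\sum_{t\in\mathcal T}c_t\big(H_t^*(u)-\upsilon(u)H_t^*(\mathbf 1)\big)e^{ita}$$
vanishes for all $a$. Each $c_t$ is nonzero, so $H_t^*(u)=\upsilon(u)H_t^*(\mathbf 1)$ for all $t$ and $u$. Hence $H_{t_0}^*/H_0^*$ is constant.

On the other hand, let $x_0^*\in\Delta$ be the point at which the $r_s^*$ are normalised. By (15),
$$H^*_{t_0}(ax_0^*)/H_0^*(ax_0^*)=a^{it_0}+o(1)\qquad(a\downarrow0).$$
This is a contradiction, and (ii) follows. ∎

**Proof of Theorem 3.** Sections 2 and 3 apply to $U$ when $\theta=1$. Start $U$ from $\mathbf 1$. By (18) and (9),
$$\mathbb P_z(Z_n\ne0)=\mathbb E\langle z,U_n\rangle+O(\mathbb E|U_n|^2).$$
The error is $O(\rho^nb_n^*)=o(\rho^nn^{-1/2})$. Put $v=\int y\,\nu_1^*(dy)$. Proposition 10(a) with $t=\alpha=0$ gives
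$$\sqrt n\,\rho^{-n}\,\mathbb E\langle z,U_n\rangle\to c_*H_0^*(\mathbf 1)\langle z,v\rangle .$$
The vector $v$ is nonnegative and nonzero. Applying $\nu_1^*L_1^*=\rho\nu_1^*$ to linear functions gives $(\mathbb EM)v^{\mathsf T}=\rho v^{\mathsf T}$. By (A1), $(\mathbb EM)^m$ is positive. So $v$ is strictly positive and is a right Perron vector of $\mathbb EM$. ∎
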